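\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Tensor Train Sketching for $\ell_p$ Norms,\\ with Applications to Independence Testing and Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear sketches of a tensor $f\in\R^{[d]^q}$ whose rows are tensor trains. Such a sketch can be applied to a structured $f$ without listing its $d^q$ entries. Size $\poly(q/\eps)$ is known to suffice for estimating $\|f\|_2$. For $\|f\|_1$, the best earlier bound that we know is $2^{O(q^2)}(\eps^{-1}q\log d)^{O(q)}$, due to Li, Woodruff and Yasuda (COLT, 2021).

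We determine the optimal size for every fixed $1\le p<2$ and all $q,d$, up to a constant factor in the exponent. Let
\[
\Phi=\begin{cases}\sqrt{q\log d}&\text{if }\log d\le q,\\ q\log\big(2(\log d)/q\big)&\text{if }\log d\ge q.\end{cases}
\]
We give a $(1\pm\eps)$-approximation to $\|f\|_p$ with $(2^{\Phi}/\eps)^{O(1)}$ rows, each of rank $(2^{\Phi}/\eps)^{O(1)}$. Conversely, a $\kappa$-approximation with $m$ rows of rank $r$ must have $mr\kappa=2^{\Omega(\Phi)}$. Polynomial size is therefore impossible, but for constant $d$ the answer is only $2^{\Theta(\sqrt q)}$.

Two algorithms follow. The first is a one-pass algorithm for $q$-way independence testing in which the $2^{O(q^2)}$ and $\eps^{-O(q)}$ factors of the earlier space bound disappear. The second approximates, to relative error, the total variation distance between two arbitrary probabilistic context-free grammars on words in $\Sigma^n$, in time $2^{O(\sqrt{n\log|\Sigma|})}$ times a polynomial.
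\end{abstract}

\section{Introduction}

In the tensor sketching problem, tensors $W_1,\dots,W_m\in\R^{[d]^q}$ are drawn at random in advance. One then sees the numbers $\langle W_j,f\rangle$ for an unknown $f\in\R^{[d]^q}$ and must estimate
\[
\|f\|_p=\Big(\sum_{x\in[d]^q}|f(x)|^p\Big)^{1/p},\qquad p\in[1,2].
\]
If the rows $W_j$ are unrestricted, then $m=O(\eps^{-2})$ gives a $(1\pm\eps)$-approximation \cite{Ind06}. Unrestricted rows are of little help when $f$ is given implicitly, for example as $u_1\otimes\cdots\otimes u_q$, since one inner product may involve all $d^q$ entries. We therefore require each row to be a \emph{tensor train} of small rank $r$:
\begin{equation}\label{eq:train}
W(x)=\alpha^\top M_1(x_1)M_2(x_2)\cdots M_q(x_q)\beta,\qquad M_i(u)\in\R^{r\times r}.
\end{equation}
Kronecker and Khatri--Rao sketches have $r=1$, and \textsc{TensorSketch} \cite{Pag13} has $r=m$.

For $p=2$, structured sketches of size polynomial in $q$ exist \cite{AKK20,RR20}. Recent work develops tensor train and tensor network sketches further in this setting \cite{CDF26,CEMT26}.

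Much less is known for $p<2$. Diao, Jayaram, Song, Sun and Woodruff \cite{DJSSW19} showed that a Kronecker product of $p$-stable vectors estimates the norm within a factor that is a $q$-th power of a logarithm. They used this to sample entries of a regression residual one mode at a time, at a cost with exponent $O(q^2)$. Li, Woodruff and Yasuda \cite{LWY21} gave a Kronecker product sketch with $2^{O(q^2)}(\eps^{-1}q\log d)^{O(q)}$ rows that estimates $\|f\|_1$ to within $1\pm\eps$. Swartworth and Woodruff \cite{SW24} gave fast sampling-based sketches for two and three modes. These works leave the dependence on $q$ unresolved. Can it be polynomial, as for $p=2$? If it cannot, how fast must it grow?

\paragraph{Independence Testing.}
A stream of tuples in $[d]^q$ defines an empirical distribution $P$ with marginals $P_1,\dots,P_q$. The task is to estimate $\|P-P_1\otimes\cdots\otimes P_q\|_1$ in one pass. Indyk and McGregor \cite{IM08} studied the case $q=2$. Braverman and Ostrovsky \cite{BO10} obtained a $(1\pm\eps)$-approximation in space $(\eps^{-1}\log d)^{q^{O(q)}}$. The sketch of \cite{LWY21} reduced this to $2^{O(q^2)}(\eps^{-1}q\log d)^{O(q)}$, which is the best bound that we know.

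\paragraph{Distances Between Grammars.}
Bhattacharyya, Cormode, Fu and Meel \cite{BCFM26} recently gave a polynomial-time relative approximation to the total variation distance between probabilistic circuits that split their variables along one common tree. This covers context-free grammars once the shape of the parse tree is fixed. A general grammar sums over exponentially many shapes, and their method does not apply to it. The approximation scheme of Meel and de Colnet \cite{MdC26} for counting context-free words allows all shapes, but it does not handle the cancellations in a difference of two distributions.

\subsection{Our Contributions}

We answer both questions above. For $q,d\ge2$, let $\Phi=\Phi(q,d)$ be as in the abstract.

\begin{theorem}[Restatement of Theorem \ref{thm:upper}]
For $1\le p\le 2$ there is a sketch with $(2^\Phi/\eps)^{O(1)}$ rows, each a tensor train of rank $(2^\Phi/\eps)^{O(1)}$, that gives a $(1\pm\eps)$-approximation to $\|f\|_p$ with probability $9/10$.
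\end{theorem}

\begin{theorem}[Restatement of Theorem \ref{thm:lower}]
For $1\le p<2$, every sketch with $m$ rows of rank $r$ that approximates $\|f\|_p$ within a factor $\kappa$ satisfies $mr\kappa=\Omega(2^{(2-p)\Phi/64})$.
\end{theorem}

The optimal size is thus $2^{\Theta(\sqrt{q\log d})}$ for $d\le2^q$ and $(2(\log d)/q)^{\Theta(q)}$ for $d\ge 2^q$. In particular, the factors $2^{O(q^2)}$ and $\eps^{-O(q)}$ in \cite{LWY21} can be removed once rows may be trains, while a factor $(\log d)^{\Omega(q)}$ is necessary for large $d$. We do not optimize the constants in the exponents.

\begin{theorem}[Restatement of Theorem \ref{thm:indep}]
Independence testing can be solved to relative error $\eps$ in one pass, with deletions allowed, using $(2^\Phi/\eps)^{O(1)}\log L$ bits on streams of length $L$.
\end{theorem}

\begin{theorem}[Restatement of Theorem \ref{thm:grammar}]
The total variation distance between the distributions that two probabilistic context-free grammars induce on $\Sigma^n$ can be approximated to relative error $\eps$ in time $2^{O(\sqrt{n\log|\Sigma|})}$ times a polynomial in the input size and $1/\eps$.
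\end{theorem}

We know of no earlier subexponential bound stated for the last problem. Grouping letters into blocks and inserting the bound of \cite{LWY21} would give exponent $n^{2/3}$ for constant $|\Sigma|$ and $\eps$.

Our lower bound concerns tensor train sketches only. It does not rule out a different kind of streaming algorithm for independence testing. Nor does it rule out a polynomial-time algorithm that uses the rules of the grammars. We do not settle those two questions.

\paragraph{Techniques.}
The upper bound is built on the sampling idea of \cite{DJSSW19}. An index is chosen one mode at a time. A crude sketch of the unread modes estimates the mass below each prefix, and count-sketches reveal the prefixes that matter. We make three changes.
\begin{enumerate}
\item We choose the sampling rates so that they telescope along a path. The error of the crude estimate is then paid once, rather than once per mode.
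\item A small random automaton remembers a hash of the prefix. This gives different surviving prefixes different random choices, and it is where we use rank $r>1$.
\item We round all rates to powers of a large base $D\approx2^\Phi$. Only $2^{O(\Phi)}$ sequences of rates remain, so all of them can be sketched in advance.
\end{enumerate}
Subsampling at geometric rates goes back to \cite{IW05}, and guiding a search by crude counts goes back to \cite{SJ89}. Dell, Lapinskas and Meeks \cite{DLM22} try all vectors of rates in order to count hyperedges.

For the lower bound we hide a box with random side lengths in sparse noise. A similar instance is used in \cite{DLM24} against independence oracles. The new step shows that a low-rank sketch sees each box only through a few witnesses, and that most boxes have disjoint sets of witnesses. It uses volumetric spanners \cite{HK16,BMV23} and a leave-one-out bound on leverage scores \cite{CLM15}. We include proofs of both tools.

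\section{Preliminaries}

\paragraph{Notation.}
Logarithms are in base $2$ unless a base is shown, and $[n]=\{1,\dots,n\}$. We treat indices of tensors as words, with concatenation $wy$ and empty word $\emptyset$. We often use $\|a\|_2\le\|a\|_p$ for $p\le2$. The symbol $\preceq$ denotes the positive semidefinite order. Running times count arithmetic operations, including $p$-th powers and roots. For $p=1$ all arithmetic is rational.

\paragraph{Sketches and Automata.}
\begin{definition}
An \emph{$(m,r)$-sketch} is a distribution over $m$-tuples of trains \eqref{eq:train} of rank at most $r$, together with a decoder that sees the trains and their inner products with $f$. It is a \emph{$\kappa$-approximation} if, for each $f$, the output lies in $[\|f\|_p,\kappa\|f\|_p]$ with probability at least $2/3$.
\end{definition}

A \emph{signed automaton} of width $r$ reads a word from left to right using $r$ states. Its transitions may depend on the position, and each multiplies a running value, initially $1$, by $0$, $1$ or $-1$. The final value, as a function of the word, is a train of rank $r$ whose matrices have entries in $\{0,\pm1\}$.

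\paragraph{Product Signs \& Count-Sketch.}
A \emph{product sign} on $[N]^j$ is $g(x)=\prod_i g_i(x_i)$, where the $g_i:[N]\to\{\pm1\}$ are independent of one another and each is $4$-wise independent and uniform.

\begin{fact}[\cite{BCL10}]\label{fact:signs}
For $a\in\R^{[N]^j}$ we have $\E\langle g,a\rangle^2=\|a\|_2^2$ and $\Pr[\langle g,a\rangle^2\ge\|a\|_2^2/2]\ge3^{-j}/4$.
\end{fact}
\begin{proof}
The first claim holds because $\E g(x)g(x')=0$ for $x\ne x'$. For the second, write $\langle g,a\rangle=\sum_u g_1(u)X_u$ with the $X_u$ independent of $g_1$. Then
\[
\E\langle g,a\rangle^4\le3\,\E\Big(\sum_uX_u^2\Big)^2\le3\Big(\sum_u(\E X_u^4)^{1/2}\Big)^2.
\]
Induction gives $\E\langle g,a\rangle^4\le3^j\|a\|_2^4$, and the Paley--Zygmund inequality finishes the proof.
\end{proof}

\begin{fact}[\cite{CCF04,Pag13}]\label{fact:cs}
For $\eta,\delta\in(0,1/2)$ there are $O(\eta^{-2}\log(N^j/\delta))$ random signed automata of width $O(\eta^{-2})$ with the following property. From their inner products with a fixed $a\in\R^{[N]^j}$ one can compute estimates $\widehat a(w)$ such that, with probability $1-\delta$, all $w$ satisfy $|\widehat a(w)-a(w)|\le\eta\|a\|_2$.
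\end{fact}
\begin{proof}
Let $C$ be the least power of two that is at least $8/\eta^2$. Put $h(w)=\sum_ih_i(w_i)\bmod C$, where the $h_i$ are independent and each is pairwise independent and uniform. For each residue $c$, measure the inner product of $a$ with $g(w)\one[h(w)=c]$. The measurement for $c=h(w)$, multiplied by $g(w)$, has mean $a(w)$ and variance at most $\|a\|_2^2/C$. Take the median of $O(\log(N^j/\delta))$ independent copies.
\end{proof}

\section{Sketching the $\ell_p$ Norm}

Call a quantity \emph{moderate} if it is at most $(2^\Phi/\eps)^{O(1)}$, with an absolute constant in the exponent.

\begin{theorem}[Main result, upper bound]\label{thm:upper}
Let $1\le p\le2$, $q,d\ge2$ and $0<\eps<1/2$. There is an $(m,r)$-sketch with moderate $m$ and $r$ whose output is $(1\pm\eps)\|f\|_p$ with probability at least $9/10$. Its rows are signed automata, and their transitions can be computed in moderate time from a seed of moderate length. The decoder stores moderately many numbers, and its running time is $d$ times a moderate quantity.
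\end{theorem}

\subsection{The Algorithm}

\paragraph{Blocks.}
We view $f$ as a tensor on $[N]^k$. If $\log d\ge q$, take $N=d$ and $k=q$. Otherwise, group the modes into blocks of $\lceil\Phi/\log d\rceil$, padding the last block with modes fixed to the symbol $1$. In that case $k\le\Phi+1$ and $N\le2^{2\Phi}$. An automaton that reads blocks can then read single modes if its width is multiplied by the moderate number $N$. In both cases $3^k$ and $k\log N$ are moderate.

For a word $w$ of length at most $k$, put
\[
V(w)=\sum_y|f(wy)|^p,\qquad V=V(\emptyset)=\|f\|_p^p,
\]
where $y$ ranges over the completions of $w$ to length $k$.

\paragraph{Profiles.}
Let $D=2^{\lceil\Phi\rceil+1}\ge 4$ and $S=\lceil\log_DN^k\rceil$. A \emph{profile} is a vector $\ell$ of at most $k$ nonnegative integers whose sum $|\ell|$ is at most $S$. There are at most $P=\binom{k+S}{k}$ profiles of each length.

The number $P$ is moderate. If the modes were grouped, then $S\le2k$ and $P\le2^{3k}$. If they were not, then $S\le2\log d$ and $P\le(3e(\log d)/q)^q\le2^{4\Phi}$.

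\paragraph{Samplers.}
A \emph{sampler} of width $B$, where $B$ is a power of two, acts on a run of consecutive blocks. For each block $i$ it has two functions
\[
H_i:[B]\times[N]\to[B],\qquad U_i:[B]\times[N]\to[D^S].
\]
These functions are independent of one another, and each is pairwise independent and uniform. A word starts in state $1$, and reading $u$ at block $i$ moves state $\sigma$ to $H_i(\sigma,u)$. The word \emph{passes} a profile $\ell$ if $U_i(\sigma,u)\le D^{S-\ell_i}$ at every step. A fixed word passes $\ell$ with probability exactly $D^{-|\ell|}$. The indicator of passing is a signed automaton of width $B$.

A \emph{schedule} assigns to each word $w$ a level $s(w)\in\{0,\dots,S\}$, with $s(\emptyset)=0$ and $s(wu)\ge s(w)$. The increments of $s$ along $w$ form the \emph{own profile} of $w$. We say that $w$ is \emph{kept} if it passes its own profile, which happens with probability $D^{-s(w)}$.

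\begin{lemma}[Sampling along a schedule]\label{lem:schedule}
Let $f\neq0$ be a tensor on at most $k$ blocks, and let $\theta,M\ge1$. Let $s$ be a fixed schedule such that
\begin{enumerate}
\item[(a)] $D^{s(w)}V(w)\le V/\theta$ whenever $s(w)>0$, and
\item[(b)] $\sum_{|w|=i}D^{-s(w)}\le M$ for every $i$.
\end{enumerate}
Draw a sampler of width $B\ge10^6k^3M^2$. For any $\zeta>0$, with probability at least $0.98-k/(\theta\zeta^2)$, at most $100kM$ words of each length are kept, and the sum over kept words of full length satisfies
\[
Y:=\sum_{x\text{ kept}}D^{s(x)}|f(x)|^p=(1\pm\zeta)V.
\]
\end{lemma}

\paragraph{Tests.}
A good schedule needs a rough value of $V(w)$. For $i<k$, a \emph{test} at position $i$ is a tensor on blocks $i+1,\dots,k$ of the form
\[
W(y)=g(y)\,\one[y\text{ passes }\ell_W],
\]
given by a product sign $g$, a sampler and a profile $\ell_W$. At position $k$ the only test is the scalar $1$, with the empty profile. Given a family $\cW_i$ of tests at each position, define for $|w|=i$
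\[
f_W(w)=\sum_yf(wy)W(y),\qquad Z(w)=\max_{W\in\cW_i}D^{|\ell_W|}|f_W(w)|^p.
\]

\begin{lemma}[Crude estimates]\label{lem:crude}
There are a moderate $K\ge1$ and random families $\cW_0,\dots,\cW_k$ of moderate size and width such that, for each $f$, the following hold with probability at least $0.98$:
\begin{enumerate}
\item[(i)] $Z(w)\ge V(w)/K$ for every $w$;
\item[(ii)] $\sum_{|w|=i}\sum_{W\in\cW_i}D^{|\ell_W|}|f_W(w)|^p\le KV$ for every $i\in\{0,\dots,k\}$.
\end{enumerate}
\end{lemma}

The two lemmas are proved in Sections \ref{sec:schedule} and \ref{sec:crude}. The procedure is given in Algorithm \ref{alg:main}. Its parameters are
\[
\theta=100k/\eps^2,\qquad M=2\theta DK^4+1,\qquad K_1=100kPK,\qquad K_2=4\theta DK^3K_1.
\]
We let $\gamma$ be the largest power of $1/2$ that is at most $\min\{1/(2000K_2),\,\eps/(100kM)\}$, and we put $\eta=\gamma/(2\theta DK^3K_1)$. Finally, $B$ is the least power of two that is at least $10^6k^3M^2$. All of $\theta,M,K_1,K_2,B,1/\gamma,1/\eta$ are moderate.

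\begin{algorithm}[t]
\caption{Tensor train sketch for $\|f\|_p$}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Sketch}{$f$}
\State Draw $\cW_0,\dots,\cW_k$ and, independently, a main sampler of width $B$.
\State Record $f_W(\emptyset)$ for all $W\in\cW_0$.
\For{$i\in[k]$, $W\in\cW_i$ and each profile $\ell$ of length $i$}
\State Define $f_{W,\ell}(w)=f_W(w)\,\one[w\text{ passes }\ell\text{ in the main sampler}]$ on $[N]^i$.
\State Record a fresh count-sketch of $f_{W,\ell}$ with accuracy $\eta$. \Comment{Fact \ref{fact:cs}}
\EndFor
\EndProcedure
\Procedure{Decode}{}
\State Compute $Z(\emptyset)$. If it is zero, return $0$.
\State Draw $\xi$ uniformly from $\{1+\gamma,1+2\gamma,\dots,2\}$ and set $\Theta\gets\xi Z(\emptyset)/(2\theta K^2)$.
\State Let $\mathcal L_0$ hold the empty word with the empty profile.
\For{$i=1,\dots,k$, each $(w,\ell')\in\mathcal L_{i-1}$ and each $u\in[N]$}
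\State Extend $\ell'$ by the largest entry that gives a profile $\ell$ passed by $wu$.
\State $\widehat Z\gets\max_{W\in\cW_i}D^{|\ell_W|}|\widehat f_{W,\ell}(wu)|^p$.
\State $\widehat t\gets$ the number of $j\in[\min\{|\ell|+1,S\}]$ with $\widehat Z\le\Theta D^{-j}$.\label{line:compare}
\If{$\widehat t\le|\ell|$}
\State Add $wu$ to $\mathcal L_i$ with profile $(\ell',\max\{0,\widehat t-|\ell'|\})$. Abort if $|\mathcal L_i|>100kM$.
\EndIf
\EndFor
\State \Return $\big(\sum_{(x,\ell)\in\mathcal L_k}D^{|\ell|}|\widehat f_{1,\ell}(x)|^p\big)^{1/p}$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem \ref{thm:upper}}

If $f=0$, the output is $0$. Assume $V>0$, and condition on tests that satisfy Lemma \ref{lem:crude}. Then $V/K\le Z(\emptyset)\le KV$, so
\begin{equation}\label{eq:Theta}
\frac{V}{2\theta K^3}\le\Theta\le\frac{V}{\theta K}.
\end{equation}

\paragraph{The Ideal Schedule.}
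Let $t(w)$ be the number of $j\in[S]$ with $Z(w)\le\Theta D^{-j}$. Let $s(w)$ be the maximum of $t(w')$ over the nonempty prefixes $w'$ of $w$, and set $s(\emptyset)=0$. This is a schedule, and it does not depend on the main sampler.

We check the hypotheses of Lemma \ref{lem:schedule}. If $s(w)=t(w')>0$, then
\[
V(w)\le V(w')\le KZ(w')\le K\Theta D^{-s(w)}\le VD^{-s(w)}/\theta,
\]
which is (a). For nonempty $w$, either $t(w)=S$ or $Z(w)>\Theta D^{-t(w)-1}$. Hence
\[
D^{-s(w)}\le D^{-t(w)}\le DZ(w)/\Theta+D^{-S}.
\]
Summing over $|w|=i$ gives at most $DKV/\Theta+1\le M$, which is (b). So with probability at least $0.97$, at most $100kM$ words of each length are kept and $Y=(1\pm\eps)V$. It remains to show that the decoder finds the kept words and evaluates $Y$ accurately.

\paragraph{Accuracy of the Count-Sketches.}
Consider the sum
\begin{equation}\label{eq:mass}
\sum_{i=1}^k\ \sum_{W\in\cW_i}\ \sum_{\ell}\ D^{|\ell|+|\ell_W|}\,\|f_{W,\ell}\|_p^p,
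\end{equation}
where $\ell$ ranges over profiles of length $i$. By (ii), its expectation over the main sampler is at most $kPKV$. So it is at most $K_1V$ with probability $0.99$. Choose $\delta$ in Fact \ref{fact:cs} so that all the count-sketches succeed with probability $0.99$. On these two events, every $W$, $\ell$ and $w$ satisfy
\begin{equation}\label{eq:acc}
D^{|\ell_W|/p}\,\big|\widehat f_{W,\ell}(w)-f_{W,\ell}(w)\big|
\le\eta\big(K_1VD^{-|\ell|}\big)^{1/p}
\le\gamma\big(\Theta D^{-|\ell|-1}\big)^{1/p}.
\end{equation}
The last step uses \eqref{eq:Theta}, $p\ge1$ and the definition of $\eta$.

\paragraph{The Comparisons Are Correct.}
Line \ref{line:compare} compares $\widehat Z$ with $\Theta D^{-j}$, where $j\le|\ell|+1$ and the word $wu$ passes $\ell$. By \eqref{eq:acc},
\[
|\widehat Z^{1/p}-Z(wu)^{1/p}|\le\gamma(\Theta D^{-j})^{1/p}.
\]
So the outcome can differ from the outcome for $Z(wu)$ only if
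\begin{equation}\label{eq:close}
Z(wu)=(1\pm3\gamma)\,\Theta D^{-j}.
\end{equation}
In that case $D^{|\ell|}Z(wu)\ge\Theta/(2D)\ge V/(4\theta DK^3)$.

Let $\mathcal C$ be the set of nonempty words $v$ that pass some profile $\ell$ with $D^{|\ell|}Z(v)\ge V/(4\theta DK^3)$. This set does not depend on $\xi$. Each member contributes at least $V/(4\theta DK^3)$ to \eqref{eq:mass}, so $|\mathcal C|\le K_2$.

Fix a word in $\mathcal C$. For each $j$, condition \eqref{eq:close} confines $\xi$ to an interval $[z_j/(1+3\gamma),z_j/(1-3\gamma)]$, where $z_{j+1}=Dz_j$. Since $D\ge4$, at most one of these intervals meets $[1,2]$, and its length is at most $18\gamma$. The probability that $\xi$ falls in it is at most $20\gamma$. By a union bound over $\mathcal C$, all comparisons are correct with probability at least $1-20\gamma K_2\ge0.99$.

\paragraph{The Output.}
Suppose that all the events above hold, which has probability at least $0.92$ in total. We show by induction that $\mathcal L_i$ consists of the kept words of length $i$, with their own profiles.

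A kept word has a kept parent. So let $(w,\ell')\in\mathcal L_{i-1}$, where $|\ell'|=s(w)$, and let $\ell$ be the extension chosen for $wu$. By the maximality of $\ell$, the word $wu$ is kept exactly when $s(wu)\le|\ell|$. Since $s(wu)=\max\{s(w),t(wu)\}$, this means $t(wu)\le|\ell|$. Correct comparisons give $\widehat t=\min\{t(wu),|\ell|+1\}$. The decoder therefore makes the right decision and records the right profile, and it does not abort.

For $(x,\ell)\in\mathcal L_k$, inequality \eqref{eq:acc} gives $D^{|\ell|/p}|\widehat f_{1,\ell}(x)-f(x)|\le\gamma V^{1/p}$. By the triangle inequality, the output differs from $Y^{1/p}$ by at most $100kM\gamma V^{1/p}\le\eps V^{1/p}$. The output is thus $(1\pm2\eps)\|f\|_p$, and we rescale $\eps$.

\paragraph{Size and Running Time.}
There are moderately many count-sketches, and each has moderately many rows. One such row runs the main sampler and a count-sketch automaton side by side on the first $i$ blocks, and then runs a test on the remaining blocks. It is a signed automaton of moderate width. Every random function is at most $4$-wise independent, so the seed length and the evaluation times are moderate. The decoder examines $N$ children of each of at most $100k^2M$ words, one child at a time. Since $N$ is either $d$ or moderate, the theorem follows. \qed

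\subsection{Sampling Along a Schedule}\label{sec:schedule}

\begin{proof}[Proof of Lemma \ref{lem:schedule}]
Let $\cK_i$ be the set of kept words of length $i$. Let $\mathcal E_i$ be the event that, for every $j\le i$, the set $\cK_j$ has at most $100kM$ members and they end in distinct states.

By (b) and Markov's inequality, all the size bounds hold with probability $0.99$. Now condition on the functions of the first $i-1$ blocks and on $U_i$. If $\mathcal E_{i-1}$ holds, the members of $\cK_i$ give distinct inputs to $H_i$. If there are at most $100kM$ of them, two of their states coincide with probability at most $(100kM)^2/B\le1/(100k)$. Hence all the events $\mathcal E_i$ hold with probability at least $0.98$.

Put $Y_i=\sum_{w\in\cK_i}D^{s(w)}V(w)$, so that $Y_0=V$ and the last term of the sequence is $Y$. Condition on the first $i-1$ blocks. A child $wu$ of $w\in\cK_{i-1}$ is kept with probability $D^{s(w)-s(wu)}$, so $Y_i$ has conditional mean $Y_{i-1}$. On $\mathcal E_{i-1}$ the children give distinct inputs to $U_i$, so they are kept pairwise independently. A child with $s(wu)=0$ contributes no variance. Since $w$ is kept with probability $D^{-s(w)}$, hypothesis (a) yields
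\[
\E\big[\one_{\mathcal E_{i-1}}(Y_i-Y_{i-1})^2\big]\le\sum_{|v|=i,\ s(v)>0}D^{s(v)}V(v)^2\le\frac{V^2}{\theta}.
\]
So $\sum_i\one_{\mathcal E_{i-1}}(Y_i-Y_{i-1})$ is a sum of martingale differences with variance at most $kV^2/\theta$. It equals $Y-V$ when all the $\mathcal E_i$ hold. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Crude Estimates for Every Prefix}\label{sec:crude}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
Set
\[
M_0=100kD+1,\qquad \tau=5\cdot3^k\lceil\ln(200N^k)\rceil,\qquad K=\max\{400kM_0,\ 100(k+1)\tau P\}.
\]
For each $i<k$, draw $\tau$ independent pairs, each made of a sampler and an independent product sign on blocks $i+1,\dots,k$. The width of each sampler is the least power of two that is at least $10^6k^3M_0^2$. Let $\cW_i$ contain one test for each pair and each profile of length $k-i$. Thus $|\cW_i|\le\tau P$.

For (ii), Fact \ref{fact:signs} and Jensen's inequality give
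\[
\E|f_W(w)|^p\le\E\Big(\sum_{y\text{ passes }\ell_W}f(wy)^2\Big)^{p/2}\le D^{-|\ell_W|}V(w).
\]
By Markov's inequality, (ii) holds for all $i$ with probability $0.99$.

For (i), the case $|w|=k$ is an identity and the case $V(w)=0$ is trivial. Fix any other $w$ and one of the $\tau$ pairs. We apply Lemma \ref{lem:schedule} to the tensor $f(w\,\cdot)$, using a schedule that appears only in the analysis. For nonempty $y$, let $s(y)$ be the number of $j\in[S]$ with $V(wy)\le D^{-j}V(w)/(100k)$. Then (a) holds with $\theta=100k$. Moreover,
\[
D^{-s(y)}\le100kD\,V(wy)/V(w)+D^{-S},
\]
so (b) holds with $M=M_0$.

Take $\zeta=1/2$. With probability at least $0.94$, at most $100kM_0$ terms add up to at least $V(w)/2$. Then some completion $y$ passes a profile $\ell$ with
\[
D^{|\ell|}|f(wy)|^p\ge V(w)/(200kM_0).
\]
Let $W$ be the test for this pair and this profile. By Fact \ref{fact:signs}, we have $|f_W(w)|^p\ge|f(wy)|^p/2$ with probability at least $3^{-k}/4$ over the signs. Each pair therefore certifies $Z(w)\ge V(w)/K$ with probability at least $3^{-k}/5$. There are at most $2N^k$ words, so by the choice of $\tau$, (i) holds with probability $0.99$.
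\end{proof}

\section{A Matching Lower Bound}

\begin{theorem}[Main result, lower bound]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For $1\le p<2$ and $q,d\ge2$, every $(m,r)$-sketch that is a $\kappa$-approximation satisfies $mr\kappa\ge c\,2^{(2-p)\Phi/64}$.
\end{theorem}

We use only one property of trains. Write a sketch of tensors on $[N]^k$ as an $m\times N^k$ matrix $\Pi$ with columns $\pi_x$. We say that $\Pi$ has \emph{block rank} at most $R$ if, for each block $i$, there are vectors $\phi_i(u)\in\R^R$, $u\in[N]$, such that $\pi_x$ is a linear function of $\phi_i(x_i)$ whenever the other blocks of $x$ are fixed.

When the blocks are runs of consecutive modes, an $(m,r)$-sketch has block rank at most $mr^2$. Indeed, let $\phi_i(u)$ list, for each of the $m$ rows, the product of that row's matrices over block $i$.

\begin{lemma}\label{lem:planted}
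Let $\Lambda\ge1$ be an integer and suppose $N\ge(400kR)^\Lambda$. Put $\Gamma=(\Lambda+1)^k/(k\Lambda+1)$. A $\kappa$-approximation on $[N]^k$ with $m$ rows and block rank at most $R$ satisfies
\[
\kappa^pm\ge\Gamma^{1-p/2}/(4\cdot10^{10}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By decreasing $c$, we may assume that $\Phi$ exceeds a large absolute constant. We may also assume $mr\le2^{\Phi/64}$, so that $R=mr^2\le2^{\Phi/32}$. We will apply Lemma \ref{lem:planted} with $\Gamma\ge2^{\Phi/4}$. Since $(\kappa m)^2\ge\kappa^pm$, this gives the theorem.

Suppose first that $\log d\le q$. Form as many blocks of $\lceil\Phi/\log d\rceil$ modes as possible, and fix any remaining modes. Then $N\ge2^\Phi\ge400kR$ and $\lfloor\Phi/2\rfloor\le k\le\Phi$. Taking $\Lambda=1$ gives $\Gamma=2^k/(k+1)\ge2^{\Phi/4}$.

Now suppose that $\log d\ge q$. Take $k=q$ and $N=d$, and put $y=2(\log d)/q\ge2$, so that $\Phi=q\log y$. Since $q\le\Phi$, we have $400qR\le2^{\Phi/16}$. So we may take $\Lambda=\lfloor16(\log d)/\Phi\rfloor=\lfloor8y/\log y\rfloor$. From $\log y\le2\sqrt y$ we get $\Lambda+1\ge4\sqrt y$. Using $q\le2^{q-1}$, we conclude that
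\[
\Gamma\ge\frac{(\Lambda+1)^{q-1}}{q}\ge y^{(q-1)/2}\ge y^{q/4}=2^{\Phi/4}.\qedhere
\]
\end{proof}

\subsection{Spanners and Leverage Scores}

\begin{fact}[See \cite{HK16,BMV23}]\label{fact:spanner}
For any finite family $(v_u)_{u\in A}$ in $\R^R$ there is a set $A^*\subseteq A$ with $|A^*|\le2R$ such that $v_uv_u^\top\preceq\sum_{u'\in A^*}v_{u'}v_{u'}^\top$ for all $u\in A$.
\end{fact}
\begin{proof}
We may assume that $|A|>2R$ and that the vectors are not all zero, and we work in their span. Choose $A^*$ of size $2R$ to maximize the determinant of $\Sigma=\sum_{u'\in A^*}v_{u'}v_{u'}^\top$. Then $\Sigma$ is invertible.

Let $u\notin A^*$ and $\Sigma'=\Sigma+v_uv_u^\top$. The $2R+1$ scores $v^\top\Sigma'^{-1}v$ of the vectors indexed by $A^*\cup\{u\}$ sum to at most $R$. Deleting a vector multiplies $\det\Sigma'$ by one minus its score. By maximality, $v_u$ has the smallest score, so its score is below $1/2$. This score equals $a/(1+a)$ with $a=v_u^\top\Sigma^{-1}v_u$. Hence $a<1$, which gives $v_uv_u^\top\preceq\Sigma$.
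\end{proof}

For a set $J$ of columns, put $\Sigma_J=\sum_{x\in J}\pi_x\pi_x^\top$. Let $\lambda_J(x)$ be the least $\lambda\ge0$ with $\pi_x\pi_x^\top\preceq\lambda\Sigma_J$. It equals $\pi_x^\top\Sigma_J^+\pi_x$ if $\pi_x$ is in the range of $\Sigma_J$, and it is infinite otherwise.

\begin{fact}[See \cite{CLM15}]\label{fact:loo}
If $J$ contains each column independently with probability $\rho$, then
\[
\sum_x\E\min\{1,\lambda_J(x)\}\le2m/\rho.
\]
\end{fact}
\begin{proof}
Let $\psi(\lambda)=\lambda/(1+\lambda)$, with $\psi(\infty)=1$. For $x\in J$ we have $\pi_x^\top\Sigma_J^+\pi_x=\psi(\lambda_{J\setminus\{x\}}(x))$. These numbers sum to the rank of $\Sigma_J$, which is at most $m$. The set $J\setminus\{x\}$ is independent of the event $x\in J$, so
\[
\rho\sum_x\E\,\psi(\lambda_{J\setminus\{x\}}(x))\le m.
\]
Finally, $\lambda_J(x)\le\lambda_{J\setminus\{x\}}(x)$ and $\min\{1,\lambda\}\le2\psi(\lambda)$.
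\end{proof}

\subsection{Proof of Lemma \ref{lem:planted}}

Since $\Gamma\ge1$, the claim is immediate if $\Gamma<200m$. Assume otherwise. Put $G=400kR$, and shrink the alphabet so that $N=G^\Lambda$.

\paragraph{The Hard Distributions.}
For $0\le j\le\Lambda$, split $[N]$ into intervals of length $G^j$, called the \emph{cells} of level $j$. Among the vectors in $\{0,\dots,\Lambda\}^k$, at least $\Gamma$ have the same sum, say $t$. A \emph{box} is a product $T=A_1\times\cdots\times A_k$ of cells whose levels sum to $t$. Every box has $n_0=G^t$ points, and there are at least $\Gamma N^k/n_0$ boxes.

Let $T$ be a uniformly random box. Given its vector of levels, its cells are independent and uniform. In particular, each point lies in $T$ with probability $n_0/N^k$. Independently, let $J$ contain each point with probability
\[
\rho=\frac{200mn_0}{\Gamma N^k}\le1.
\]
Let $f_0$ have independent $\mathcal N(0,100\Gamma)$ entries on $J$ and zeros elsewhere. Let $f_1$ be $f_0$ plus independent $\mathcal N(0,1)$ entries on $T$. Neither distribution depends on the random choices of the sketch.

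\paragraph{The Norms Are Far Apart.}
We have $\E\|f_0\|_p^p\le\rho N^k(100\Gamma)^{p/2}$. So with probability $0.99$,
\[
\|f_0\|_p^p\le2\cdot10^6\,mn_0\Gamma^{p/2-1}.
\]
Each entry of $f_1$ on $T$ has absolute value below $1/100$ with probability at most $1/100$. By Markov's inequality, with probability $0.98$ at least half of these entries are not so small, and then
\[
\|f_1\|_p^p\ge n_0/(2\cdot10^4).
\]
If the lemma were false, comparing the output with a threshold would distinguish $f_0$ from $f_1$ with advantage at least $1/3-0.03$. To get a contradiction, we show that $\Pi f_0$ and $\Pi f_1$ are within total variation distance $0.08$ for every fixed $\Pi$ of block rank at most $R$.

\paragraph{Witnesses.}
For each block $i$ and each cell $A$, choose $A^*\subseteq A$ by applying Fact \ref{fact:spanner} to $(\phi_i(u))_{u\in A}$. The \emph{witnesses} of a box $T$ are the points of $T^*=A_1^*\times\cdots\times A_k^*$. Linear maps preserve the order $\preceq$. Applying Fact \ref{fact:spanner} in one block after another therefore gives $\pi_x\pi_x^\top\preceq\sum_{x'\in T^*}\pi_{x'}\pi_{x'}^\top$ for all $x\in T$. Consequently
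\begin{equation}\label{eq:witness}
\max_{x\in T}\lambda_J(x)\le\sum_{x'\in T^*}\lambda_J(x').
\end{equation}

Call a cell of block $i$ \emph{clean} if it meets no set $A^*$ chosen in block $i$ for a cell $A$ of higher level. At each level, the fraction of cells that are not clean is at most $\sum_{j\ge1}2R/G^j\le1/(100k)$. Call a box clean if all its cells are clean. Then $T$ is clean with probability at least $0.99$.

Distinct clean boxes have disjoint sets of witnesses. To see this, suppose that $A$ and $A'$ are clean cells of one block and that $A^*$ meets $(A')^*$. By cleanliness, neither cell has a higher level than the other. Two cells of the same level that intersect are equal.

\paragraph{The Sketches Are Close.}
By Fact \ref{fact:loo},
\begin{equation}\label{eq:total}
\sum_x\E\min\{1,\lambda_J(x)\}\le\frac{\Gamma N^k}{100n_0}.
\end{equation}
If some $x\in T$ has $\lambda_J(x)\ge1$, then \eqref{eq:witness} gives $\sum_{x'\in T^*}\min\{1,\lambda_J(x')\}\ge1$. By disjointness, the expected number of clean boxes for which this happens is at most the right side of \eqref{eq:total}. That is at most a $1/100$ fraction of all boxes. Hence $\lambda_J(x)<1$ for all $x\in T$ with probability at least $0.98$.

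Inequality \eqref{eq:total} also gives $\E\sum_{x\in T}\min\{1,\lambda_J(x)\}\le\Gamma/100$. Combining the two bounds, with probability at least $0.97$ over $J$ and $T$,
\[
\sum_{x\in T}\lambda_J(x)\le\Gamma.
\]

Fix such $J$ and $T$. Then $\Pi f_0\sim\mathcal N(0,C)$ and $\Pi f_1\sim\mathcal N(0,C+\Sigma_T)$, where $C=100\Gamma\,\Sigma_J$. The range of $\Sigma_T$ lies in the range of $C$, and $\tr(C^+\Sigma_T)\le1/100$. Let $b_j\ge0$ be the eigenvalues of $C^+\Sigma_T$. The Kullback--Leibler divergence of the second Gaussian from the first is
\[
\tfrac12\sum_j\big(b_j-\ln(1+b_j)\big)\le1/200.
\]
By Pinsker's inequality, their total variation distance is at most $0.05$. Averaging over $J$ and $T$ gives $0.08$, as required. \qed

\section{Independence Testing}

The input is a stream of at most $L\ge2$ updates $F(x)\gets F(x)\pm1$, with $x\in[d]^q$. The final counts are nonnegative and have total $F_{\rm tot}>0$. Let $P=F/F_{\rm tot}$, and let $P_1,\dots,P_q$ be its marginals.

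\begin{theorem}\label{thm:indep}
There is a one-pass algorithm that uses $(2^\Phi/\eps)^{O(1)}\log L$ bits and outputs $(1\pm\eps)\|P-P_1\otimes\cdots\otimes P_q\|_1$ with probability at least $9/10$.
\end{theorem}
\begin{proof}
Store the seed of Theorem \ref{thm:upper} for $p=1$, and maintain $F_{\rm tot}$. For each row $W$, written as in \eqref{eq:train}, maintain $\langle W,F\rangle$ and the $q$ matrices
\[
Q_i=\sum_xF(x)M_i(x_i).
\]
These are linear in $F$, and their entries are integers of absolute value at most $L$. At the end of the stream,
\[
F_{\rm tot}^q\,\langle W,P-P_1\otimes\cdots\otimes P_q\rangle=F_{\rm tot}^{q-1}\langle W,F\rangle-\alpha^\top Q_1\cdots Q_q\beta.
\]
The right side is an integer with $O(q\log(Lr))$ bits. Run the decoder on these integers and divide its output by $F_{\rm tot}^q$.
\end{proof}

This result is of interest mainly for large $d$, since for small $d$ one can afford to store the marginals exactly.

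\section{Distances Between Grammars}

Let $\mathcal G$ be a context-free grammar in Chomsky normal form over an alphabet $\Sigma$, with rational weights on its rules. For $x\in\Sigma^n$, let $f_{\mathcal G}(x)$ be the total weight of the parse trees of $x$. The grammar may be ambiguous. If the weights are nonnegative and $f_{\mathcal G}\neq0$ on $\Sigma^n$, let $P_{\mathcal G}$ be $f_{\mathcal G}$ normalized to a distribution on $\Sigma^n$.

\begin{theorem}\label{thm:grammar}
Given two such grammars $\mathcal G,\mathcal G'$ of total bit length $b$, one can compute a $(1\pm\eps)$-approximation to $\frac12\|P_{\mathcal G}-P_{\mathcal G'}\|_1$ with probability at least $9/10$ in time
\[
2^{O(\sqrt{n\log|\Sigma|})}\cdot\poly(b,n,1/\eps).
\]
The same holds for $\|f_{\mathcal G}\|_1$ when the weights have arbitrary signs.
\end{theorem}
\begin{proof}
We may assume that $n,|\Sigma|\ge2$. The inner product of $f_{\mathcal G}$ with a train can be computed by the classical intersection of a grammar with an automaton \cite{BPS61}, as follows. For a nonterminal $A$, let $f_A(y)$ be the total weight of the parse trees of $y$ with root $A$, and put
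\[
I_A[i,j]=\sum_{y_i,\dots,y_j}f_A(y_i\cdots y_j)\,M_i(y_i)\cdots M_j(y_j).
\]
Writing $\omega$ for the weights of the rules, we have
\begin{align*}
I_A[i,i]&=\sum_{A\to a}\omega(A\to a)\,M_i(a),\\
I_A[i,j]&=\sum_{A\to A'A''}\omega(A\to A'A'')\sum_{h=i}^{j-1}I_{A'}[i,h]\,I_{A''}[h+1,j]\qquad(i<j).
\end{align*}
For the start symbol $A_0$, this gives $\langle W,f_{\mathcal G}\rangle=\alpha^\top I_{A_0}[1,n]\beta$ in $O(bn^3r^3)$ operations. Every parse tree uses at most $2n-1$ rules. Hence all numbers have $\poly(b,n)$ bits when $W$ is a signed automaton.

Taking $W$ to be the all-ones tensor gives the normalizing constants. By linearity, we can therefore compute the sketch of $P_{\mathcal G}-P_{\mathcal G'}$, or of $f_{\mathcal G}$, exactly. Apply Theorem \ref{thm:upper} with $p=1$, $q=n$ and $d=|\Sigma|$. The time bound follows because $\Phi=O(\sqrt{q\log d})$ in both ranges of $d$.
\end{proof}

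\end{document}
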